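# A short proof of the small-mass limit for the stochastic wave equation on the $L^2$-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Brzeźniak–Cerrai small-mass limit for the stochastic damped wave equation constrained to the unit sphere of $L^2$. One Lyapunov function replaces their six a priori lemmas. We need only one of their three hypotheses on the noise and one derivative less on the data, and we obtain stronger convergence. The original proof takes pathwise uniqueness of the limit equation for granted. A counterexample shows that this must be an assumption: without it, convergence in probability can fail. We verify uniqueness for a class of coefficients containing the original examples.

## 1. Results

Let $D\subset\mathbb R^d$ be a bounded smooth domain, $H=L^2(D)$, and $M$ the unit sphere of $H$. Let $A=-\Delta$ with Dirichlet conditions, and let $H^s=D(A^{s/2})$ with norm $|x|_s=|A^{s/2}x|$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $K$. Write $\mathcal L^s$ for the Hilbert–Schmidt operators $K\to H^s$, with norm $\|\cdot\|_s$. The subscript $0$ is omitted. Given $\sigma_0:H^1\to\mathcal L^0$, put
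$$\sigma(x)h=\sigma_0(x)h-\langle\sigma_0(x)h,x\rangle x .$$

Fix $\gamma,T>0$ and initial data with $|u_0|=1$ and $\langle u_0,v_0\rangle=0$. We compare the solution $(u_\mu,v_\mu)$ of
$$du=v\,dt,\qquad \mu\,dv=\big(-Au+(|u|_1^2-\mu|v|^2)u-\gamma v\big)dt+\sigma(u)\,dW \tag{1}$$
as $\mu\to0$ with the solutions of
$$\gamma\,du=\Big(-Au+|u|_1^2u-\frac1{2\gamma}\|\sigma(u)\|^2u\Big)dt+\sigma(u)\,dW,\qquad u(0)=u_0. \tag{2}$$

A *solution* of (2) is an adapted process with paths in $C([0,T];M)$ that satisfies (2) and $\mathbb E\int_0^T|u|_2^2\,dt<\infty$. It automatically lies in $L^2(\Omega;L^4(0,T;H^1))$, because
$$|x|_1^2=\langle Ax,x\rangle\le|x|_2\qquad(x\in M\cap H^2). \tag{3}$$
*Pathwise uniqueness* means that, on any stochastic basis, two solutions driven by the same $W$ coincide.

### The known result

Brzeźniak and Cerrai [1] make three assumptions. Numbering refers to the arXiv version of their paper.

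- **(H3)** The maps $\sigma_0:H^1\to\mathcal L^0$ and $\sigma_0:H^2\to\mathcal L^1$ are bounded, and Lipschitz on balls.
- **(H4)** $\|\sigma_0(x)\|(1+|x|_1^2)\le C$ on $H^1$.
- **(H5)** $\|\sigma_0(x)\|_2\le C(1+|x|_2)$ on $H^3$.

Their main theorem [1, Theorem 4.5] assumes these and $(u_0,v_0)\in H^3\times H^2$. It states that $u_\mu$ converges in probability in $L^q(0,T;H^\alpha)$, for $0\le\alpha<2$ and $q<4/\alpha$, to the unique solution of the limit equation. I know of no other proof. The sequel [2] treats a different, velocity-dependent noise in dimension one.

The printed statement needs two corrections.

1. It has $\frac12$ where (2) has $\frac1{2\gamma}$. This is a misprint, and [1, Lemma 9.1] has the correct factor. With a general coefficient $c$, an $M$-valued solution satisfies $0=d|u|^2=\gamma^{-2}(1-2c\gamma)\|\sigma(u)\|^2dt$.
2. Its proof uses pathwise uniqueness for (2), which is asserted in [1, Section 5] without proof. Under (H3)–(H5), both uniqueness and convergence in probability can fail (Proposition 3). So the statement is false as printed.

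### What is new

**Theorem 1.** *Assume (H3) and $(u_0,v_0)\in H^2\times H^1$. Then (1) has a unique global mild solution, and $u_\mu$ stays on $M$. Let $Y$ be any of the spaces*
$$C([0,T];H^\alpha)\quad(0\le\alpha<1),\qquad L^q(0,T;H^\alpha)\quad\Big(1\le\alpha<2,\ \ 1\le q<\frac2{\alpha-1}\Big).$$

*(a) Every sequence $\mu_n\to0$ has a subsequence along which $u_{\mu_n}$ converges in law in $Y$, jointly with $W$, to a solution of (2) and its driving noise on some stochastic basis.*

*(b) If (2) is pathwise unique, then it has a solution $u$ on the given basis, and $u_\mu\to u$ in $Y$ in probability.*

Since $4/\alpha<2/(\alpha-1)$ for $1\le\alpha<2$, these topologies include all those of [1]. As uniqueness is part of the assertion in [1], part (b) proves that theorem for every coefficient and initial datum for which it is true. Neither (H4) nor (H5) is used.

The next two results concern uniqueness. The proof of Theorem 1 does not use them.

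**Proposition 2.** *In the setting of Theorem 1, let $0\le s\le p\le1$ with $(s,p)\ne(0,1)$. Suppose that for every $R$,*
$$\|\sigma_0(x)-\sigma_0(x')\|_s\le L_R|x-x'|_p\qquad(x,x'\in M\cap H^2,\ \ |x|_1,|x'|_1\le R).$$
*Then (2) is pathwise unique.*

The examples in [1, Remark 4.2 and Section 5] satisfy this with $s=p=1$. Hypothesis (H3) supplies the excluded endpoint $(0,1)$.

**Proposition 3.** *Let $D$ be the unit disc and $\gamma=T=1$. There are $\sigma_0$ satisfying (H3)–(H5) and $u_0\in M\cap H^3$ such that, with $v_0=0$, no sequence $u_{\mu_n}$ with $\mu_n\to0$ converges in probability in $L^1(0,1;H)$. In particular, (2) is not pathwise unique.*

### The simplification

The main difficulty is to bound $u_\mu$ in $L^2(0,T;H^2)$ uniformly in $\mu$. In [1] this takes six lemmas (Sections 6–7), sixteenth moments of the velocity, and energy estimates in $H^3\times H^2$. We use only the function
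$$V=\mu\big(|u|_2^2+\mu|v|_1^2+\mu|v|^2|u|_1^2\big)+\big(\tfrac12|u|_1^2+\mu\langle u,v\rangle_1\big).$$
The two brackets occur separately in the proofs of [1, Lemmas 6.3 and 6.4], where the dissipation $|u|_2^2-|u|_1^4$ is discarded. We add the brackets and keep this term. Then $e^{-Ct}V^2$ is a local supermartingale. This controls $|u|_1^4$, and the dissipation then controls $|u|_2^2$.

The corrector in Section 3 comes from [1, Lemma 9.1], and the final step is the argument of Gyöngy and Krylov [4]. No result of [1] is assumed.

**Conventions.** Passing to $u(\gamma t)$ reduces (1) and (2) to $\gamma=1$, with $(\mu,\sigma_0,v_0,T)$ replaced by $(\mu/\gamma^2,\sigma_0/\sqrt\gamma,\gamma v_0,T/\gamma)$. We therefore take $\gamma=1$. Constants $C$ do not depend on $\mu\in(0,1]$, and suprema in time are over $[0,T]$. In Sections 2 and 3 we drop the subscript $\mu$ and write
$$a=|u|_1^2,\qquad\lambda=a-\mu|v|^2,\qquad y=\mu^2|v|^2,\qquad w=u+2\mu v,\qquad\sigma=\sigma(u).$$

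## 2. The a priori estimate

**Lemma 4.** *Equation (1) has a unique global mild solution. It is continuous in $H^2\times H^1$ and satisfies $|u|=1$ and $\langle u,v\rangle=0$. For $\mu\le1$,*
$$\mathbb P\big(\sup|u|_1^2>R\big)\le\frac C{R^2},\qquad \mathbb E\int_0^T\big(|u|_2^2+\mu|v|_1^2\big)dt\le C. \tag{4}$$

*Proof.* **Local solution.** A stochastic evolution equation with a $C_0$-semigroup and Lipschitz coefficients has a unique continuous mild solution [3, Chapter 7]. The linear wave equation generates a group on both $H^2\times H^1$ and $H^1\times H$. By (H3), the remaining coefficients in (1) are Lipschitz on balls of both spaces. Truncation therefore gives a solution in $H^2\times H^1$ up to an explosion time, unique even in $H^1\times H$. Since $u\in H^2$, equation (1) holds in $H$.

Put $f=|u|^2-1$ and $g=\langle u,v\rangle$. Then
$$df=2g\,dt,\qquad \mu\,dg=(\lambda f-g)\,dt-f\langle u,\sigma_0(u)\,dW\rangle .$$
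This linear system has locally bounded coefficients and zero initial data, so $f=g=0$. In particular, $a$ is at least the first eigenvalue of $A$, and (H3) gives
$$\|\sigma\|\le C,\qquad\|\sigma\|_1^2\le C(1+a)\le Ca. \tag{5}$$

**The identity.** Completing the square gives $V=Q+ay$, where
$$Q=\tfrac14|u|_1^2+\tfrac14|w|_1^2+\mu|u|_2^2 .$$
We have $dw=(-v-2Au+2\lambda u)\,dt+2\sigma\,dW$. In an orthonormal eigenbasis $Ae_j=\alpha_je_j$, the scalar Itô formula gives
$$d\big(\tfrac14u_j^2+\tfrac14w_j^2+\mu\alpha_ju_j^2\big)=\big(-\alpha_ju_j^2-\mu v_j^2+\lambda u_jw_j+|\sigma^*e_j|_K^2\big)dt+w_j\langle e_j,\sigma\,dW\rangle .$$
Multiply by $\alpha_j$ and sum. All the series converge because $(u,v)$ is continuous in $H^2\times H^1$. Since $\langle u,w\rangle_1=a+\mu\dot a$,
$$dQ=\big(-|u|_2^2-\mu|v|_1^2+\lambda a+\mu\lambda\dot a+\|\sigma\|_1^2\big)dt+\langle w,\sigma\,dW\rangle_1 .$$
Itô's formula in $H$, with $\langle u,v\rangle=0$, gives
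$$dy=\big(-\mu\dot a-2\mu|v|^2+\|\sigma\|^2\big)dt+2\mu\langle v,\sigma\,dW\rangle. \tag{6}$$
Since $y-\mu a=-\mu\lambda$, it follows that
$$d(ay)=\big(-\mu\lambda\dot a-2\mu a|v|^2+a\|\sigma\|^2\big)dt+2\mu a\langle v,\sigma\,dW\rangle .$$
The terms $\mu\lambda\dot a$ cancel in the sum, leaving
$$dV+\big(|u|_2^2-a^2+\mu|v|_1^2+3\mu a|v|^2\big)dt=\big(\|\sigma\|_1^2+a\|\sigma\|^2\big)dt+dN, \tag{7}$$
where $dN=\langle w,\sigma\,dW\rangle_1+2\mu a\langle v,\sigma\,dW\rangle$.

**The bounds.** The bracket on the left of (7) is nonnegative by (3). Each of $a$, $|w|_1^2$ and $ay$ is at most $4V$. Hence (5) gives
$$dV\le CV\,dt+dN,\qquad d\langle N\rangle\le C\big(a|w|_1^2+a^2y\big)dt\le CV^2dt .$$
Therefore $d(V^2)\le CV^2dt+2V\,dN$. Let $\tau_R$ be the first time that $V\ge R$. Gronwall's lemma yields
$$\mathbb E\,V(t\wedge\tau_R)^2\le e^{Ct}V(0)^2,\qquad\text{so}\qquad\mathbb P(\tau_R\le T)\le e^{CT}V(0)^2/R^2 .$$
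For each fixed $\mu>0$, $V$ controls the norm of $(u,v)$ in $H^2\times H^1$, so there is no explosion. For $\mu\le1$ we have $V(0)\le C$, which gives the first bound in (4). Finally, taking expectations in (7),
$$\mathbb E\int_0^{T\wedge\tau_R}\big(|u|_2^2+\mu|v|_1^2\big)dt\le V(0)+\mathbb E\int_0^{T\wedge\tau_R}(16V^2+CV)\,dt\le C .$$
Let $R\to\infty$. ∎

## 3. The limit equation holds approximately

Put $b(x)=-Ax+|x|_1^2x-\frac12\|\sigma(x)\|^2x$, and define the error in (2) by
$$\rho_t(u,W)=u(t)-u_0-\int_0^tb(u)\,ds-\int_0^t\sigma(u)\,dW .$$

**Lemma 5.** *As $\mu\to0$, $\sup_t|\rho_t(u_\mu,W)|\to0$ in probability.*

*Proof.* Write (6) as $dy=(\|\sigma\|^2-2\mu|v|^2)\,dt+dr$, where
$$r(t)=2\mu\int_0^t\langle v,\,-Au\,ds+\sigma\,dW\rangle .$$
Then (1) and the product rule give
$$d\big(u+\mu v-\tfrac12yu\big)=b(u)\,dt+\sigma\,dW-\tfrac12u\,dr-\tfrac12yv\,dt .$$
With $y^*=\sup y$, it follows that
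$$\sup_t|\rho_t|\le y^*+\sqrt{y^*}\Big(2+\mu\int_0^T|v|^2dt\Big)+\sup_t\Big|\int_0^tu\,dr\Big| . \tag{8}$$
By the Cauchy–Schwarz and Doob inequalities, (4), and $|u|=1$,
$$\mathbb E\sup|r|+\mathbb E\sup_t\Big|\int_0^tu\,dr\Big|\le C\mu\Big(\mathbb E\int_0^T|v|^2dt\Big)^{1/2}\le C\sqrt\mu .$$
The function $h=y-r$ satisfies $\dot h=\|\sigma\|^2-\frac2\mu(h+r)$. It therefore decreases whenever $h>C\mu+\sup|r|$. Thus
$$y^*\le\mu^2|v_0|^2+C\mu+2\sup|r|,$$
which tends to $0$ in probability. By (4), so does every term in (8). ∎

## 4. Proof of Theorem 1

Let $X=C([0,T];M)\cap L^2(0,T;H^1)\cap Y$, a Polish space under the sum of the three metrics. Regard $W$ as a sequence of real Brownian motions.

**Tightness.** Let $\mu_n\to0$. By (3), $|b(u)|\le2|u|_2+C$. So (4) bounds $\int_0^\cdot b(u_\mu)\,ds$ in probability in $C^{1/2}([0,T];H)$. Since $\sigma$ is bounded, $\mathbb E|\int_s^t\sigma\,dW|^4\le C|t-s|^2$. Kolmogorov's criterion then bounds the stochastic integral in probability in $C^{1/5}([0,T];H)$.

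By Lemma 5, the $u_{\mu_n}$ are therefore asymptotically equicontinuous in probability. Balls of $H^1$ are compact in $H$, so (4) and the Arzelà–Ascoli criterion give tightness in $C([0,T];M)$.

On the closed set $\{x:\sup|x|_1^2+\int_0^T|x|_2^2\,dt\le R\}$, convergence in $C([0,T];M)$ implies convergence in $X$. This follows from the interpolation inequalities
$$|e|_\alpha\le|e|^{1-\alpha}|e|_1^\alpha\quad(\alpha<1),\qquad |e|_\alpha\le|e|^\varepsilon\,|e|_1^{2-\alpha-2\varepsilon}\,|e|_2^{\alpha-1+\varepsilon}\quad(1\le\alpha<2),$$
with $\varepsilon>0$ so small that $2\varepsilon\le2-\alpha$ and $q(\alpha-1+\varepsilon)\le2$. By (4), the sequence is tight in $X$.

**Continuity of the error.** We need the following standard fact. Let $x_n,x$ be random elements of $X$, adapted to filtrations in which $W_n,W$, respectively, are Wiener processes. Then
$$(x_n,W_n)\to(x,W)\text{ a.s.}\quad\Longrightarrow\quad\rho_t(x_n,W_n)\to\rho_t(x,W)\text{ in }H^{-1}\text{ in probability.} \tag{9}$$
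Indeed, $\sigma$ is bounded and continuous on $M\cap H^1$. Hence $b(x_n)\to b(x)$ in $L^1(0,T;H^{-1})$ almost surely, and $\sigma(x_n)\to\sigma(x)$ in $L^2(\Omega\times[0,T];\mathcal L^0)$.

For the stochastic integrals, divide $[0,T]$ into $m$ equal intervals. Let $\Pi_m$ replace an integrand on each interval by its mean over the preceding one (zero on the first), keeping only the first $m$ coordinates of $K$. These operators are $L^2$-contractions that converge strongly to the identity. The finite sum $\int_0^t\Pi_m\sigma(x)\,dW$ is a continuous function of $(x,W)$. By Itô's isometry, the error of this approximation for $x_n$ is at most $\|(1-\Pi_m)\sigma(x_n)\|_{L^2}$, which tends to $\|(1-\Pi_m)\sigma(x)\|_{L^2}$. Letting $n\to\infty$ and then $m\to\infty$ proves (9). The same approximation shows that the law of $\rho_t(x,W)$ depends only on the law of $(x,W)$.

**Conclusion.** Take any two sequences $\mu_n,\mu_n'\to0$. By the Prokhorov and Skorokhod theorems, along a subsequence, copies of $(u_{\mu_n},u_{\mu_n'},W)$ converge almost surely to some $(\hat u,\hat u',\hat W)$. Independence of future increments from the past survives the limit. So $\hat W$ is a Wiener process in the filtration generated by this triple.

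By (9) and Lemma 5, $\rho_t(\hat u,\hat W)=\rho_t(\hat u',\hat W)=0$. By (4) and Fatou's lemma, $\hat u$ and $\hat u'$ lie in $L^2(\Omega\times[0,T];H^2)$. Both are therefore solutions of (2), which proves (a).

Under pathwise uniqueness, $\hat u=\hat u'$. The distance in $X$ between $u_{\mu_n}$ and $u_{\mu_n'}$ then tends to $0$ in probability along the subsequence. Since the two sequences were arbitrary, $(u_\mu)$ is Cauchy in probability as $\mu\to0$. Its limit $u$ is adapted. Applying (9), Lemma 5 and Fatou's lemma along an almost surely convergent sequence shows that $u$ solves (2). This proves (b). ∎

## 5. The role of uniqueness

We use the variational Itô formula [5, Theorem 4.2.5]. Suppose that $x(0)\in H^s$ and $dx=F\,dt+G\,dW$. Suppose also that $x,F,G$ are progressively measurable and square integrable on $\Omega\times[0,T]$ with values in $H^{s+1},H^{s-1},\mathcal L^s$. Then $x$ is continuous in $H^s$, and
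$$d|x|_s^2=\big(2\langle x,F\rangle_s+\|G\|_s^2\big)dt+2\langle x,G\,dW\rangle_s .$$
Taking $s=1$ shows that every solution of (2) is continuous in $H^1$.

### Proof of Proposition 2

Let $u,u'$ be two solutions, stopped when either $H^1$-norm reaches $R$, and put $e=u-u'$. The map $x\mapsto b(x)+Ax$ is Lipschitz on balls of $H^1$. The assumption gives $\|\sigma(u)-\sigma(u')\|_s\le C_R|e|_p$. So the drift of $|e|_s^2$ is at most
$$-2|e|_{s+1}^2+C_R\big(|e|_s|e|_1+|e|_p^2\big)\le C_R'|e|_s^2 .$$
The last step is interpolation and Young's inequality, using $s\le p<s+1$. Take expectations, apply Gronwall's lemma, and let $R\to\infty$. ∎

### Proof of Proposition 3

We construct a coefficient for which no solution of (2) is a measurable function of $W$. This suffices: a limit in probability of $u_{\mu_n}$ would be a function of $W$, and Theorem 1(a) would then produce such a solution. The idea is that of Tsirelson's example [6], with the extra randomness entering from infinite frequency.

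**The coefficient.** Let $j_k$ be the $2^k$-th positive zero of the Bessel function $J_1$. In polar coordinates, let $E_k$ be the span of $J_1(j_kr)\cos\theta$ and $J_1(j_kr)\sin\theta$. On $E_k$, the operator $A$ equals $\nu_k=j_k^2\sim\pi^24^k$. Identify each $E_k$ isometrically with $\mathbb C$.

Put $\varepsilon_k=\sqrt{255}\,16^{-k}$ for $k\ge1$, and write the $E_k$-component of $x\in H$ as $\varepsilon_kz_k(x)$. Let $u_0\in\bigoplus_kE_k$ have $z_k(u_0)=1$ for all $k$. Since $\sum\varepsilon_k^2=1$ and $\sum\varepsilon_k^2\nu_k^3<\infty$, we have $u_0\in M\cap H^3$.

Define Lipschitz maps on $\mathbb C$ by
$$\psi(z)=\frac z{\max(1,|z|)}\in\mathbb C,\qquad\phi(z)=\frac{(2z,\ |z|^2-1)}{1+|z|^2}\in\mathbb R^3 .$$
The map $\psi$ is $1$-Lipschitz, $|\phi|\equiv1$, and $\phi(z)=(z,0)$ when $|z|=1$. Let $R=|u_0|_1+1$, and let $\chi$ be smooth, compactly supported and equal to $1$ on $[0,R]$.

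Take $K=\ell^2(\mathbb N;\mathbb R^3)$, so that $W=(B_k)_{k\ge1}$ consists of independent Brownian motions in $\mathbb R^3$. Set
$$\sigma_0(x)h=\sum_k\big(\phi(z_{k+1}(x))\cdot h_k\big)\,g_k(x),\qquad g_k(x)=\chi(|x|_1)\,\varepsilon_k\sqrt{2\nu_k}\;i\,\psi(z_k(x))\in E_k .$$
Since $g_k(x)\perp x$, we have $\sigma=\sigma_0$. Also $\|\sigma_0(x)\|_2^2\le C\sum\varepsilon_k^2\nu_k^3$, and $\sigma_0$ vanishes for large $|x|_1$. This gives all the growth conditions. For $s=0,1$, omitting the cutoff,
$$\|\sigma_0(x)-\sigma_0(x')\|_s^2\le C\sum_k\varepsilon_k^2\nu_k^{1+s}\big(|z_k(x-x')|^2+|z_{k+1}(x-x')|^2\big)\le C|x-x'|_{s+1}^2,$$
because $\varepsilon_k=16\varepsilon_{k+1}$ and $\nu_k\le\nu_{k+1}$. The cutoff is bounded and Lipschitz, so (H3)–(H5) hold.

**The form of a solution.** Let $u$ be any solution of (2), and put $Z_k=z_k(u)$. We claim that
$$Z_k=\exp\big(i\sqrt{2\nu_k}\,\beta_k\big),\qquad\text{where }\ \beta_k=\int_0^\cdot\phi(Z_{k+1})\cdot dB_k . \tag{10}$$
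By Lévy's characterization, the $\beta_k$ are independent standard Brownian motions. Let $\bar u\in\bigoplus_k E_k$ have components $\varepsilon_k\exp(i\sqrt{2\nu_k}\beta_k)$. Then $|\bar u|=1$, $|\bar u|_1=R-1$, and
$$d\bar u=-A\bar u\,dt+\sum_kg_k(\bar u)\,d\beta_k,\qquad du=(-Au+\ell u)\,dt+\sum_kg_k(u)\,d\beta_k,$$
where $\ell=|u|_1^2-\frac12\|\sigma(u)\|^2$.

Put $e=u-\bar u$. Since both vectors lie on $M$, we have $2\langle e,u\rangle=|e|^2$. Until $|u|_1$ reaches $R$, we also have $\sum_k|g_k(u)-g_k(\bar u)|^2\le2|e|_1^2$. The drift of $|e|^2$ is therefore at most $\ell|e|^2\le R^2|e|^2$, and Gronwall's lemma gives $u=\bar u$ up to that time. By continuity in $H^1$, that time is never reached. This proves (10).

**No solution is a function of $W$.** Suppose that $u$ is a function of $W$, and fix $n$. By Lévy's characterization, $(B_1,\dots,B_{n-1},\beta_n)$ is a standard Brownian motion. Formula (10) builds $Z_n,Z_{n-1},\dots,Z_1$ from it in turn. Replace $\beta_n$ by an independent copy $\beta_n'$, build $\beta_k'$ and $Z_k'$ in the same way, and put $\delta_k=|Z_k-Z_k'|$.

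Given $B_1,\dots,B_{n-1}$, the variables $Z_k(1)$ and $Z_k'(1)$ are independent and identically distributed. For fixed $k$, martingale convergence therefore gives
$$\mathbb E\,\delta_k(1)^2=2\,\mathbb E\big|Z_k(1)-\mathbb E[Z_k(1)\mid B_1,\dots,B_{n-1}]\big|^2\longrightarrow0\qquad(n\to\infty). \tag{11}$$

We contradict (11) by bounding a negative moment. A centred Gaussian variable $\xi$ of variance $S$ satisfies
$$\mathbb E|e^{i\xi}-1|^{-1/2}\le C_0(1+S^{-1/4}). \tag{12}$$
To see this, use $|e^{i\xi}-1|\ge2|\xi|/\pi$ when $|\xi|\le\pi$. The rest of the law, reduced modulo $2\pi$, has a density bounded uniformly in $S$.

For $k<n$, the pair $(Z_{k+1},Z_{k+1}')$ is independent of $B_k$. Given this pair, the phase difference $\sqrt{2\nu_k}\,(\beta_k-\beta_k')(t)$ is centred Gaussian with variance
$$S=2\nu_k\int_0^t\delta_{k+1}^2\,ds .$$
The same variance formula holds for $k=n$ if we set $\delta_{n+1}=\sqrt2$. By Jensen's inequality on $[t/2,t]$,
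$$S^{-1/4}\le(\nu_kt)^{-1/4}\,\frac2t\int_{t/2}^t\delta_{k+1}^{-1/2}\,ds .$$
Put $m_k=\sup_{2^{-k}\le t\le1}\mathbb E\,\delta_k(t)^{-1/2}$. Then (12) gives
$$m_k\le C_0+C_0(2^{-k}\nu_k)^{-1/4}\,m_{k+1},\qquad m_{n+1}\le1 .$$
Choose $k_0$ such that the coefficient of $m_{k+1}$ is at most $\frac12$ for all $k\ge k_0$. Then $m_{k_0}\le2C_0+1$ for every $n\ge k_0$. By Jensen's inequality, $\mathbb E\,\delta_{k_0}(1)^2\ge(2C_0+1)^{-4}$, which contradicts (11). ∎
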